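\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,bm}
\usepackage[shortlabels]{enumitem}
\usepackage[left=2.5cm,right=2.5cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\XB}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\xx}{\bm{x}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sign}

\begin{document}

\title[Summability and convergence of the greedy algorithm]
{Summability and convergence of the greedy algorithm in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

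\begin{abstract}
Berasategui, Bern\'a, Dilworth and Kutzarova characterized Ces\`aro and de la Vall\'ee-Poussin quasi-greedy bases by the convergence, and by the pointwise boundedness, of the corresponding means of the greedy sums. They also proved that such a basis is almost greedy when it is democratic. We give short proofs of both results. The first reduces to one lemma on finitely supported perturbations. For the second, we show directly that every Ces\`aro or de la Vall\'ee-Poussin quasi-greedy basis is quasi-greedy, with no democracy assumption. This also answers the two questions left open by those authors.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Thresholding Greedy Algorithm} (TGA), introduced by S.~V.~Konyagin and V.~N.~Temlyakov in \cite{KT}, approximates a vector $x$ of a Banach space $\XX$ by the sum $G_m(x)$ of the $m$ terms of its expansion whose coefficients are largest in modulus. The underlying basis is called \emph{quasi-greedy} if, for some $C>0$,
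\[
\|G_m(x)\|\le C\|x\|\qquad\forall m\in\NN,\ \forall x\in\XX.
\]
Although the maps $G_m$ are neither linear nor continuous, P.~Wojtaszczyk \cite{Wo} showed that this estimate holds exactly when $G_m(x)\to x$ for all $x$.

In \cite{BBDK}, M.~Berasategui, P.~M.~Bern\'a, S.~J.~Dilworth and D.~Kutzarova replaced the greedy sums with their Ces\`aro and de la Vall\'ee-Poussin means. A basis for which these means are uniformly bounded is called Ces\`aro quasi-greedy (CQG) or de la Vall\'ee-Poussin quasi-greedy (VPQG), respectively. The two principal results of \cite{BBDK} are the following.
\begin{enumerate}[(A)]
\item For either kind of mean, uniform boundedness, convergence and pointwise boundedness are equivalent, and they force the basis to be a strong Markushevich basis \cite[Propositions 3.4 and 3.5]{BBDK}. The proof, by Baire category, also applies to the greedy sums themselves, and so settles a question of Wojtaszczyk.
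\item A basis is almost greedy if and only if it is CQG and democratic, if and only if it is VPQG and democratic \cite[Proposition 6.2 and Corollary 6.3]{BBDK}.
\end{enumerate}
The authors asked whether CQG or VPQG bases are always quasi-greedy, and whether this holds at least for $1$-CQG bases. To our knowledge these questions have remained open, and the original proofs of (A) and (B) are the only ones available.

Here we give simpler proofs of both results. For (A), we compare the greedy sums of two vectors that differ in finitely many coordinates. This one comparison serves in both directions, and removes the case analyses on supports and ties of \cite[Lemmas 3.1 and 3.2]{BBDK}. The proof of (B) in \cite{BBDK} rests on a threshold function of two variables, whose estimation takes several pages, and on a decomposition into dyadic blocks. We need neither, and we obtain a stronger conclusion: \emph{every CQG or VPQG basis is quasi-greedy}.

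The idea is that inserting a long block of coefficients of equal modulus right after the $m$-th greedy coefficient turns $G_m(x)$ into an average of greedy sums, up to terms coming from the block. Such padding is used in \cite[Lemma 6.4]{BBDK}, where a $c_0$ spreading model supplies a block of small norm. The new point is that the vector can supply the block itself. We erase its leading coefficients by subtracting a de la Vall\'ee-Poussin mean, and we put the block on the coordinates just vacated. If the coefficients decay quickly, the block has small norm compared with the largest greedy sum, and its cost can be absorbed. If they do not, near unconditionality suffices.

The paper is organized as follows. Section~\ref{sec:def} fixes the terminology. In Section~\ref{sec:char} we prove (A). Section~\ref{sec:tech} contains two lemmas, which we use in Section~\ref{sec:qg} to prove that CQG and VPQG bases are quasi-greedy and to deduce (B); these two sections are independent of Section~\ref{sec:char}. We close with two questions. No result of \cite{BBDK} is assumed. The only result we quote from greedy approximation is the classical characterization of almost greedy bases, which enters in Corollary~\ref{cor:ag}, as it does in \cite{BBDK}.

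\section{Main definitions and notation}\label{sec:def}

Let $\XX$ be a real or complex Banach space. As in \cite{BBDK}, a \emph{basis} is a sequence $\XB=(\xx_n)_{n\in\NN}$ whose linear span $\langle\XB\rangle$ is dense in $\XX$ and which has biorthogonal functionals $(\xx_n^*)_{n\in\NN}\subset\XX^*$ with
\[
\alpha:=\sup_n\|\xx_n\|\cdot\sup_n\|\xx_n^*\|<\infty .
\]
By density, $\xx_n^*(x)\to0$ for every $x\in\XX$. We write
\[
\supp(x):=\{n:\xx_n^*(x)\neq0\},\qquad \|x\|_{\ell_\infty}:=\sup_n|\xx_n^*(x)|,
\]
and $\sgn(a):=a/|a|$, with $\sgn(0):=1$. We call $\XB$ a \emph{strong Markushevich basis} if every $x\in\XX$ lies in the closed span of $\{\xx_n:n\in\supp(x)\}$.

\subsection{Projections}
For a finite set $A\subset\NN$, put $P_A(x):=\sum_{n\in A}\xx_n^*(x)\xx_n$, so that $\|P_A(x)\|\le\alpha|A|\|x\|$. Since a cube is the convex hull of its vertices,
\begin{equation}\label{eq:convex}
\Big\|\sum_{n\in A}\theta_n\xx_n^*(x)\xx_n\Big\|\le\max_{B\subset A}\|P_B(x)\|\qquad\forall(\theta_n)_{n\in A}\in[0,1]^A.
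\end{equation}

\subsection{The TGA and its means}
A finite set $A$ is a \emph{greedy set} for $x$ if $|\xx_n^*(x)|\ge|\xx_k^*(x)|$ whenever $n\in A$ and $k\notin A$. A \emph{greedy ordering} for $x$ is a sequence $\cO=(k_j)_{j\in\NN}$ of distinct indices all of whose initial segments are greedy sets. Equivalently, $\cO$ contains $\supp(x)$ and $(|\xx_{k_j}^*(x)|)_j$ is non-increasing. Any listing of a greedy set by non-increasing modulus extends to a greedy ordering. We set $G_0^{\cO}(x):=0$ and
\[
G_n^{\cO}(x):=\sum_{j=1}^n\xx_{k_j}^*(x)\xx_{k_j},\qquad
C_n^{\cO}(x):=\frac1n\sum_{j=1}^nG_j^{\cO}(x),\qquad
V_n^{\cO}(x):=\frac1n\sum_{j=n+1}^{2n}G_j^{\cO}(x).
\]
Thus $V_n^{\cO}(x)=2C_{2n}^{\cO}(x)-C_n^{\cO}(x)$. For $j\le n$, the mean $C_n^{\cO}$ multiplies the coefficient at $k_j$ by $(n+1-j)/n$. The mean $V_n^{\cO}$ multiplies the coefficient at $k_j$ by a number in $[0,1]$, which is $1$ for $j\le n$ and $0$ for $j>2n$.

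\begin{defi}[\cite{KT,BBDK}]
The basis is \emph{$K$-quasi-greedy} if $\|G_n^{\cO}(x)\|\le K\|x\|$ for all $x\in\XX$, all $n\in\NN$ and all greedy orderings $\cO$ for $x$. It is \emph{$K$-CQG}, respectively \emph{$K$-VPQG}, if the same holds with $C_n^{\cO}$, respectively $V_n^{\cO}$, in place of $G_n^{\cO}$.
\end{defi}

Taking $x=\xx_1$ shows that $K\ge1$ in each case.

\begin{defi}
A \emph{regular method} is a scalar matrix $(c_{n,j})_{n,j\in\NN}$ with finitely supported rows such that
\[
L:=\sup_n\sum_j|c_{n,j}|<\infty,\qquad \lim_n\sum_jc_{n,j}=1,\qquad \lim_nc_{n,j}=0\quad\forall j\in\NN.
\]
Its means are $T_n^{\cO}(x):=\sum_jc_{n,j}G_j^{\cO}(x)$.
\end{defi}

These are the usual Toeplitz conditions: if $D_j\to z$ in $\XX$, then $\sum_jc_{n,j}D_j\to z$. Each of $G_n^{\cO}$, $C_n^{\cO}$ and $V_n^{\cO}$ arises from a regular method with $L=1$.

\section{Characterization of CQG and VPQG bases}\label{sec:char}

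We prove (A) for all regular methods at once. The use of Baire's theorem comes from \cite{BBDK}, and the density argument for convergence goes back to \cite{Wo}. The following lemma shortens both.

\begin{lemma}\label{lem:pert}
Let $x\in\XX$, $z\in\langle\XB\rangle$ and $d:=|\supp(z)|$. For every greedy ordering $\cO$ for $x$ there is a greedy ordering $\cO'$ for $x+z$ such that $D_j:=G_j^{\cO'}(x+z)-G_j^{\cO}(x)$ satisfies
\[
\sup_j\|D_j\|\le\alpha d\,(3\|x\|+\|z\|)\qquad\text{and}\qquad\lim_jD_j=z.
\]
\end{lemma}

\begin{proof}
Let $F:=\supp(z)$, and let $(l_i)_{i\in\NN}$ be what remains of $\cO$ after the elements of $F$ are deleted. Insert the elements of $F\cap\supp(x+z)$ into this sequence so that the moduli of the coefficients of $x+z$ stay non-increasing. This is possible because the coefficients tend to zero, and it yields a greedy ordering $\cO'$ for $x+z$. If $A_j$ and $A_j'$ are the sets of the first $j$ terms of $\cO$ and $\cO'$, then
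\[
D_j=\big[P_{A_j'\cap F}(x+z)-P_{A_j\cap F}(x)\big]+\big[P_{A_j'\setminus F}(x)-P_{A_j\setminus F}(x)\big].
\]
The first bracket has norm at most $\alpha d(2\|x\|+\|z\|)$, and for large $j$ it equals $P_F(x+z)-P_F(x)=z$. The sets $A_j'\setminus F$ and $A_j\setminus F$ are initial segments of $(l_i)_i$ with lengths between $j-d$ and $j$. So, up to sign, the second bracket is a sum of at most $d$ terms $\xx_{l_i}^*(x)\xx_{l_i}$ with $i>j-d$. Hence it has norm at most $\alpha d\|x\|$ and tends to zero.
\end{proof}

\begin{proposition}\label{prop:char}
Let $\XB$ be a basis of a Banach space $\XX$, and let $T_n^{\cO}$ be the means of a regular method. The following are equivalent:
\begin{enumerate}[\rm(i)]
\item There is $K>0$ such that $\|T_n^{\cO}(x)\|\le K\|x\|$ for all $x\in\XX$, all $n\in\NN$ and all greedy orderings $\cO$ for $x$.
\item $\lim_nT_n^{\cO}(x)=x$ for all $x\in\XX$ and all greedy orderings $\cO$ for $x$.
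\item For every $x\in\XX$ there is $c_x>0$ such that, for each $n\in\NN$, some greedy ordering $\cO$ for $x$ satisfies $\|T_n^{\cO}(x)\|\le c_x$.
\end{enumerate}
These conditions imply that $\XB$ is a strong Markushevich basis.
\end{proposition}

\begin{proof}
(i) $\Rightarrow$ (ii). Given $z\in\langle\XB\rangle$, Lemma~\ref{lem:pert} and regularity give
\begin{equation}\label{eq:toz}
\lim_n\big(T_n^{\cO'}(x+z)-T_n^{\cO}(x)\big)=z.
\end{equation}
Therefore
\[
\limsup_n\|T_n^{\cO}(x)-x\|=\limsup_n\|T_n^{\cO'}(x+z)-(x+z)\|\le(K+1)\|x+z\|,
\]
and the right-hand side is arbitrarily small for suitable $z$.

Clearly (ii) implies both (iii) and the last assertion.

(iii) $\Rightarrow$ (i). Let $\cF_l$ be the set of vectors for which (iii) holds with $c_x=l$. As $\XX=\bigcup_{l\in\NN}\cF_l$, Baire's theorem gives $l$ and an open ball $U\subset\overline{\cF_l}$. We claim that
\begin{equation}\label{eq:ball}
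\|T_n^{\cO}(y)\|\le l\qquad\text{for all $y\in U$, all $n$ and all greedy orderings $\cO=(k_j)_j$ for $y$.}
\end{equation}
Choose $N$ with $c_{n,j}=0$ for $j>N$. The operator $R:=\sum_{j\le N}c_{n,j}P_{\{k_1,\dots,k_j\}}$ is linear and bounded, and $R(y)=T_n^{\cO}(y)$. For small $\delta>0$, the vector
\[
y_\delta:=y+\delta\sum_{j=1}^N(N+1-j)\sgn\big(\xx_{k_j}^*(y)\big)\xx_{k_j}
\]
lies in $U$. The moduli of its coefficients at $k_1,\dots,k_N$ decrease by at least $\delta$ at each step, and exceed all the others by at least $\delta$. So if $w$ is close enough to $y_\delta$, every greedy ordering for $w$ starts with $k_1,\dots,k_N$. If also $w\in\cF_l$, it follows that $\|R(w)\|\le l$. Letting $w\to y_\delta$ within $\cF_l$, and then $\delta\to0$, we obtain \eqref{eq:ball}.

Now pick $z\in U\cap\langle\XB\rangle$ and $r>0$ such that $x+z\in U$ whenever $\|x\|\le r$. For such $x$ and any greedy ordering $\cO$ for $x$, Lemma~\ref{lem:pert} and \eqref{eq:ball} give
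\[
\|T_n^{\cO}(x)\|\le l+L\alpha|\supp(z)|\,(3r+\|z\|)\qquad\forall n\in\NN,
\]
and (i) follows by homogeneity.
\end{proof}

The choices $T_n^{\cO}=C_n^{\cO}$ and $T_n^{\cO}=V_n^{\cO}$ give (A), and $T_n^{\cO}=G_n^{\cO}$ gives a category proof of Wojtaszczyk's theorem. Requiring the ordering in (iii) to be independent of $n$ yields a condition between (ii) and (iii), hence an equivalent one.

\begin{remark}
The auxiliary Lemmas 3.1 and 3.2 of \cite{BBDK} concern sums $\sum_{j\le n}b_{n,j}\xx_{k_j}^*(x)\xx_{k_j}$ with more general weights. We do not need them, but the same proof covers them. Put $c_{n,j}:=b_{n,j}-b_{n,j+1}$, with $b_{n,j}:=0$ for $j>n$.

The implication (iii) $\Rightarrow$ (i) uses only that the rows are finitely supported and that $L<\infty$. This holds under the hypotheses of \cite[Lemma 3.1]{BBDK}.

The implication (i) $\Rightarrow$ (ii) uses only \eqref{eq:toz}, for a dense set of $z\in\langle\XB\rangle$, and this holds whenever $\lim_nb_{n,j}=1$ for all $j$. For finite $\supp(x)$ that is clear. Otherwise, perturb $z$ so that $\supp(z)\subset\supp(x+z)$. Then replace $z$ by $z-P_B(x)$, where $B\subset\supp(x)\setminus\supp(z)$ has $|\supp(z)\setminus\supp(x)|$ elements and $\|P_B(x)\|$ is as small as we wish. The construction in Lemma~\ref{lem:pert} now makes as many insertions as deletions. So $\cO$ and $\cO'$ agree from some place on, and \eqref{eq:toz} follows.
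\end{remark}

\section{Some technical results}\label{sec:tech}

If $\XB$ is $K$-CQG, then subtracting two Ces\`aro sums gives
\begin{equation}\label{eq:window}
\Big\|\sum_{j=p+1}^qG_j^{\cO}(x)\Big\|\le K(p+q)\|x\|\qquad\forall\,0\le p<q.
\end{equation}
Our first lemma lets us work with CQG bases only.

\begin{lemma}\label{lem:CV}
A $K$-CQG basis is $3K$-VPQG, and a $K$-VPQG basis is $(K+2\alpha)$-CQG.
\end{lemma}

\begin{proof}
The first assertion is a case of \eqref{eq:window}. For the second, let $S_n:=\sum_{j\le n}G_j^{\cO}(x)$, with $S_0=0$, and let $r:=\lfloor n/2\rfloor$. Then $S_n-S_r$ is $\sum_{r<j\le2r}G_j^{\cO}(x)$, plus $G_n^{\cO}(x)$ if $n$ is odd. Hence $\|S_n-S_r\|\le(K/2+\alpha)n\|x\|$. Since $r\le n/2$, induction gives $\|S_n\|\le(K+2\alpha)n\|x\|$.
\end{proof}

The second lemma says that CQG bases are nearly unconditional, which is known from \cite[Lemma 4.3]{BBDK}; we give a complete proof. Its first step uses two orderings where \cite{BBDK} averages over all of them. The other two steps follow F.~Albiac, J.~L.~Ansorena and M.~Berasategui \cite[Theorem 2.6]{AAB} and S.~J.~Dilworth, N.~J.~Kalton and D.~Kutzarova \cite[Proposition 4.1]{DKK}.

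\begin{lemma}\label{lem:NU}
Let $\XB$ be $K$-CQG and $\lambda\ge1$. There is $\Phi$, depending only on $K$ and $\lambda$, such that $\|P_B(x)\|\le\Phi\|x\|$ whenever $x\in\XX$, $B\subset\supp(x)$ is finite, and $|\xx_k^*(x)|\ge\|x\|_{\ell_\infty}/\lambda$ for all $k\in B$.
\end{lemma}

\begin{proof}
First, let $y\in\XX$ and let $B$ be a set of $n\ge1$ indices at which $|\xx_k^*(y)|=\|y\|_{\ell_\infty}$. Take greedy orderings $\cO$ and $\cO'$ for $y$ that begin by listing $B$ in opposite orders. Then $C_n^{\cO}(y)+C_n^{\cO'}(y)=\frac{n+1}{n}P_B(y)$, so
\begin{equation}\label{eq:top}
\|P_B(y)\|\le2K\|y\|.
\end{equation}

Second, let $\rho:=1+\frac1{4K}$. Given $x$ with $s:=\|x\|_{\ell_\infty}>0$, set
\[
A:=\{k:|\xx_k^*(x)|\ge s/\rho\},\qquad M:=\max_{B\subset A}\|P_B(x)\|.
\]
Let $y$ be obtained from $x$ by raising the moduli of the coefficients on $A$ to $s$, keeping their signs. Each of them is multiplied by a number in $[1,\rho]$, so \eqref{eq:convex} gives $\|y-x\|\le M/(4K)$. Applying \eqref{eq:convex} to $y$, and then \eqref{eq:top}, we get
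\[
M\le\max_{B\subset A}\|P_B(y)\|\le2K\|y\|\le2K\|x\|+M/2.
\]
Thus $M\le4K\|x\|$, which is the lemma for $\lambda=\rho$.

Third, $x':=x-P_A(x)$ satisfies $\|x'\|\le(1+4K)\|x\|$ and $\|x'\|_{\ell_\infty}\le s/\rho$. Since $P_B(x)=P_{B\cap A}(x)+P_{B\setminus A}(x')$, a constant $\Phi$ for $\lambda=\rho^r$ yields the constant $4K+(1+4K)\Phi$ for $\lambda=\rho^{r+1}$. By induction, $\Phi=(1+4K)^r-1$ works whenever $r\in\NN$ and $\lambda\le\rho^r$.
\end{proof}

\section{CQG bases, VPQG bases, quasi-greediness and democracy}\label{sec:qg}

We can now prove that the three classes of bases coincide. Subtracting a de la Vall\'ee-Poussin mean, and distinguishing slow from fast decay of the coefficients, are devices that also appear in \cite{BBDK}. The summation by parts in Case~2 is the standard one for quasi-greedy bases (see \cite[Lemma 2.2]{DKKT}).

\begin{thm}\label{thm:main}
Every $K$-CQG basis of a Banach space is quasi-greedy, with a constant that depends only on $K$.
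\end{thm}

\begin{proof}
Fix $x\in\XX$ and a greedy ordering $\cO=(k_j)_j$ for $x$, and abbreviate
\[
a_j:=|\xx_{k_j}^*(x)|,\qquad A_j:=\{k_1,\dots,k_j\},\qquad G_j:=G_j^{\cO}(x),\qquad V_j:=V_j^{\cO}(x).
\]
By Lemma~\ref{lem:CV}, $\|V_j\|\le3K\|x\|$ and $\|x-V_j\|\le4K\|x\|$ for all $j$. Given $N\in\NN$, we must bound
\[
g:=\max_{1\le j\le N}\|G_j\|.
\]
Let $m$ be the first index at which this maximum is attained. If $m<8$, then $g\le13K\|x\|$ by \eqref{eq:window}. Assume that $m\ge8$, so that $a_m>0$ by the minimality of $m$. Put $n:=\lfloor m/8\rfloor$ and $\lambda:=124K$, and note that $8n\le m\le15n$.

\smallskip
\noindent\textbf{Case 1: $a_{2n}\le\lambda a_m$.}
The vector $z:=x-V_{2n}$ has zero coefficients on $A_{2n}$, so $\|z\|_{\ell_\infty}\le a_{2n}\le\lambda a_m$. On $A_m\setminus A_{4n}$ its coefficients are those of $x$, and have modulus at least $a_m$. By Lemma~\ref{lem:NU},
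\[
\|G_m-G_j\|=\|P_{A_m\setminus A_j}(z)\|\le4K\Phi\|x\|\qquad\forall\,4n<j\le8n.
\]
Averaging over $j$ gives $\|G_m-V_{4n}\|\le4K\Phi\|x\|$, and therefore $g\le(3K+4K\Phi)\|x\|$.

\smallskip
\noindent\textbf{Case 2: $a_{2n}>\lambda a_m$.}
The numbers $w_j:=a_m/a_j$ satisfy $0<w_1\le\dots\le w_{2n}\le1/\lambda$. Let $u_0:=0$ and, for $1\le i\le2n$,
\[
u_i:=\sum_{j=1}^iw_j\,\xx_{k_j}^*(x)\xx_{k_j}=w_iG_i-\sum_{j=1}^{i-1}(w_{j+1}-w_j)G_j.
\]
The last expression shows that $\|u_i\|\le2g/\lambda$. Consider
\[
y:=x-V_n+u_{2n},\qquad\text{so that}\qquad\|y\|\le4K\|x\|+2g/\lambda.
\]
The coefficients of $x-V_n$ and of $u_{2n}$ are non-negative multiples of those of $x$. The former vanish on $A_n$, and the latter have modulus $a_m$ on $A_{2n}$. Outside $A_{2n}$, the coefficients of $y$ are those of $x$. Hence the moduli of the coefficients of $y$ are
\[
\ge a_m\ \text{ on }A_m\setminus A_n,\qquad=a_m\ \text{ on }A_n,\qquad\le a_m\ \text{ outside }A_m.
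\]
So there is a greedy ordering $\cO'$ for $y$ that lists $A_m\setminus A_n$ first and continues with $k_n,k_{n-1},\dots,k_1$. For this ordering,
\[
G_{m-i}^{\cO'}(y)=P_{A_m}(y)-u_i=G_m-V_n+u_{2n}-u_i\qquad\forall\,0\le i<n.
\]
Averaging over $i$, we obtain
\[
G_m=V_n-u_{2n}+\frac1n\sum_{i=0}^{n-1}u_i+\frac1n\sum_{j=m-n+1}^mG_j^{\cO'}(y).
\]
By \eqref{eq:window}, the last term has norm at most $K\frac{2m-n}{n}\|y\|\le29K\|y\|$. Consequently,
\[
g\le3K\|x\|+\frac{4g}{\lambda}+29K\Big(4K\|x\|+\frac{2g}{\lambda}\Big)
\le119K^2\|x\|+\frac{62K}{\lambda}\,g
=119K^2\|x\|+\frac g2,
\]
that is, $g\le238K^2\|x\|$.

\smallskip
In every case the bound for $g$ is independent of $N$, and the proof is complete.
\end{proof}

Means of greedy sums of a quasi-greedy basis are obviously bounded. So Theorem~\ref{thm:main} and Lemma~\ref{lem:CV} give the following, which together with the constant in Theorem~\ref{thm:main} answers \cite[Questions 1 and 2]{BBDK} affirmatively.

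\begin{cor}\label{cor:equiv}
A basis of a Banach space is quasi-greedy if and only if it is CQG, if and only if it is VPQG.
\end{cor}

To deduce (B), recall that $\XB$ is \emph{democratic} if there is $C>0$ such that $\|\sum_{n\in A}\xx_n\|\le C\|\sum_{n\in B}\xx_n\|$ whenever $|A|\le|B|<\infty$. It is \emph{almost greedy} if there is $C>0$ such that $\|x-P_A(x)\|\le C\|x-P_B(x)\|$ whenever $A$ is a greedy set for $x$ and $|B|\le|A|$. By \cite[Theorem 3.3]{DKKT} (see \cite{AABW} for bases in the present generality), a basis is almost greedy if and only if it is quasi-greedy and democratic. Combining this with Corollary~\ref{cor:equiv}, we obtain (B).

\begin{cor}\label{cor:ag}
For a basis $\XB$ of a Banach space, the following are equivalent:
\begin{itemize}
\item $\XB$ is almost greedy.
\item $\XB$ is CQG and democratic.
\item $\XB$ is VPQG and democratic.
\end{itemize}
\end{cor}

\begin{remark}
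Corollary~\ref{cor:equiv} also contains \cite[Lemma 6.4 and Corollary 6.5]{BBDK}. Together with Proposition~\ref{prop:char}, it shows that the greedy sums with respect to a VPQG basis converge along the whole sequence, and not only along subsequences as in \cite[Corollary 5.5]{BBDK}.
\end{remark}

\section{Open questions}

The constant in Theorem~\ref{thm:main} is polynomial in $K$ except for the factor $\Phi$, which our proof bounds only by $\exp(O(K\log^2(2K)))$.

\smallskip
\textbf{Question 1.} Is the quasi-greedy constant of a $K$-CQG basis bounded by a polynomial in $K$?

\smallskip
Sections~\ref{sec:tech} and~\ref{sec:qg} estimate averages of many vectors by the triangle inequality, so they depend on local convexity.

\smallskip
\textbf{Question 2.} Is every CQG basis of a $p$-Banach space, $0<p<1$, quasi-greedy?

\end{document}
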